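\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\title{Round droplets and fission of a uniformly charged liquid\\ in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gamow's liquid drop model with the Coulomb kernel in $\R^5$. This is the first
dimension in which an infinite filament can be cut in two with only a finite gain of Coulomb
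energy. The known proofs that large drops undergo fission therefore break down, and it has been
open whether the charged liquid forms droplets or networks. We prove that it forms round
droplets. Balls are the only minimizers of the energy per unit mass, and every set of nearly
optimal energy per unit mass, however large, is close to a union of well separated optimal
balls. It follows that there are no minimizers of large mass, and that the low density ground
states of the five-dimensional Ohta--Kawasaki energy consist asymptotically of equal balls,
uniformly in the size of the system. The main new tool is an integral inequality on the cut locus
of a domain. Together with a relaxation of the problem and capacitary estimates, it reduces the
sharp lower bound to an elementary inequality along a single normal segment.
\end{abstract}

\tableofcontents

\section{Introduction}

In the liquid drop model \cite{gamow,bohr}, nuclear matter is an incompressible charged fluid
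which is held together by surface tension and pushed apart by its own electric field. An isolated
drop that is too heavy splits. In a neutralizing background the fragments organize into patterns.
These are the ``pasta phases'' of neutron star crusts \cite{ravenhall} and, in another language, the
mesophases of diblock copolymers \cite{ohta}. At low density, the pattern is governed by the
self-energy
\begin{equation}\label{riesz}
 P(\Omega)+c\int_\Omega\int_\Omega\frac{dx\,dy}{|x-y|^\alpha},\qquad \Omega\subset\R^n,
\end{equation}
where $P$ is the perimeter, and $\alpha=n-2$ for the Coulomb interaction.

For $n=3$, Kn\"upfer, Muratov and Novaga \cite{kmn} showed that dilute ground states are made of
bounded droplets, most of which nearly minimize the self-energy per unit mass (see also
\cite{fl,efk}). Their analysis rests on the fact that \eqref{riesz} has no minimizer of large mass
\cite{km,lu,fkn}. They pointed out that the lack of such a theorem is the obstacle in higher
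dimensions, since without it the liquid might form an unbounded network.

Nonexistence for large mass is known in every dimension if $\alpha\le2$ \cite{km,fn}. The proofs cut
a large set in two. The cut costs a bounded area, while the interaction of two halves of a filament,
which behaves like $\sum_k k^{1-\alpha}$, diverges. For $\alpha>2$ the cost and the gain are both of
order one, so that constants must be compared; see \cite{mpr} for a recent discussion. For the
Coulomb kernel this happens exactly when $n\ge5$. The recent sharp results stop short of this
range. Chodosh and Gianocca \cite{cg} proved that for $n=3$ the Coulomb minimizers are balls, up to
the mass at which two distant balls do better, and that none exist beyond it. Their idea is to
integrate the Euler--Lagrange equation against the equilibrium measure and to use a refinement of an
inequality of Agostiniani and Mazzieri \cite{am}. The classification was extended to all Riesz
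exponents for $n=3$ in \cite{dl}, and to the Coulomb kernel for $n=4$ by Gao and Zhang \cite{gz}. For
the Coulomb kernel and $n\ge5$, it is known that balls minimize for small masses \cite{km,julin,bc}
and that minimizers exist up to the two-ball threshold \cite{fn}. To our knowledge, it was not
known in any of these dimensions whether large minimizers exist, or even whether the least energy
per unit mass is attained.

Here we settle both questions for $n=5$. We prove the sharp lower bound for the energy per unit
mass, with equality only for balls, and a stability estimate which is uniform in the mass. From
these we deduce nonexistence of large minimizers and the absence of networks at low density.

The capacitary argument alone is not sharp in dimension five. What it misses is that a nearly round
surface must enclose a solid core of charge. We obtain this information from the cut locus of the
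drop. A normal segment can end before it reaches a focal point only by meeting another segment, and
Proposition~\ref{prp-cut} limits how often this can happen to segments issuing from convex, nearly
umbilic parts of the boundary. The inequality comes from the second Hessian measure \cite{tw} of the
distance function. It may be viewed as an integrated relative of the estimates on the inscribed radius
due to Andrews \cite{andrews} and Brendle \cite{brendle}. A pairing of opposite faces also appears,
for nearly flat layers, in the work of Reggiani on lamellae \cite{reggiani}. Our use of test functions of
the distance to the boundary and of normal Jacobians is classical \cite{ps,hk}.

Two things are not achieved here. First, we do not locate the mass at which minimizers cease to
exist. We prove that the ball is the unique minimizer up to about $71\%$ of the two-ball threshold,
and our upper bound on the mass of a minimizer is not explicit. Second, although the inequality on
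the cut locus has no restriction on the dimension, the final elementary inequality depends on
numerical constants, and we prove it only for $n=5$. We make no claim for $n\ge6$.

\paragraph{Organization of the paper.} Sec.~\ref{sec-set} fixes the setting and Sec.~\ref{sec-main}
states the results. In Sec.~\ref{sec-whole} we introduce the relaxed problem, prove the inequality on
the cut locus and reduce the lower bound to normal segments. The inequality on one segment is proved
in Sec.~\ref{sec-ray}. Sections~\ref{sec-proof1} and \ref{sec-proof2} contain the proofs of the theorems.

\paragraph{Notation.} We write $|\Omega|$ for the Lebesgue measure, or mass, of a set, $\chi_\Omega$ for
its characteristic function, and $a_\pm=\max(\pm a,0)$. Integrals over hypersurfaces are taken with
respect to $\HH^4$. Principal curvatures $\kappa_1\ge\dots\ge\kappa_4$ are computed with the outward normal
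$\nu$ and are positive on balls, and $H=\sum\kappa_i$. Terminating decimals are exact numbers.

\section{Mathematical setting and scaling}\label{sec-set}

\paragraph{The whole space problem.} Let $\Gamma(x)=(8\pi^2|x|^3)^{-1}$ be the Newtonian kernel of
$\R^5$. For a bounded integrable function $u\ge0$ let $D(u)=\frac12\int u\,(\Gamma*u)\,dx$. We write
$D(\Omega)=D(\chi_\Omega)$ and set
\[
 E(\Omega):=P(\Omega)+D(\Omega),\qquad e(m):=\inf_{|\Omega|=m}E(\Omega).
\]
Inside $B_R$ we have $\Gamma*\chi_{B_R}=R^2/6-|x|^2/10$, and hence $E(B_R)/|B_R|=5/R+R^2/21$. The best
ball has radius, mass and energy per unit mass
\[
 R^*=\Big(\frac{105}2\Big)^{1/3},\qquad m^*=|B_{R^*}|,\qquad f^*=\frac{15}{2R^*}=\Big(\frac{225}{28}\Big)^{1/3}.
\]

\paragraph{The problem on the torus.} For $\Omega\subset\T_L=\R^5/(L\mathbb Z)^5$ of density
$\bar u=|\Omega|/L^5$, the sharp interface Ohta--Kawasaki energy is
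\[
 E_L(\Omega):=P(\Omega)+\frac12\int_{\T_L}(\chi_\Omega-\bar u)(-\Delta)^{-1}(\chi_\Omega-\bar u)\,dx .
\]
Minimizers of given mass exist by the direct method.

\paragraph{Scaling and heuristics.} In the proofs we often take $R^*$ as the unit of length. Then $E$
becomes a multiple of
\[
 \EE:=P+\gamma_0D,\qquad \gamma_0:=\tfrac{105}2,
\]
the best ball is $B_1$, and $\EE(B_1)=\frac{15}2|B_1|$. Its potential $\gamma_0\Gamma*\chi_{B_1}$ equals
$\frac72$ on the boundary and $\frac{35}4$ at the center. The second number exceeds the Lagrange multiplier
$\frac{15}2$, which does not happen in dimensions three and four. Thus removing the core of the ball would
lower its energy per unit mass, were it not for the new surface. A sharp lower bound has to detect that the
core cannot be removed without either creating surface or distorting the outer boundary.

\section{Statement of the main results}\label{sec-main}

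We begin with the identification of the optimal droplet.

\begin{theorem}[Self-energy: optimality of balls]\label{thm-ball}
Every $\Omega\subset\R^5$ with $0<|\Omega|<\infty$ satisfies
\begin{equation}\label{product}
 P(\Omega)^2D(\Omega)\ge\tfrac{25}{21}|\Omega|^3,
\end{equation}
with equality only for balls. Equivalently, $E(\Omega)\ge f^*|\Omega|$, with equality only for balls of
radius $R^*$. For $0<m\le m^*$, balls are the only minimizers for $e(m)$.
\end{theorem}

The next result says that a nearly optimal set has few pairs of points at distances larger than the
diameter of the optimal ball. Its constant does not depend on the mass.

\begin{theorem}[Self-energy: stability]\label{thm-stab}
For $2R^*<a<b<\infty$ there is $C>0$ such that every set of finite positive mass and finite perimeter
satisfies
\[
 \big|\{(x,y)\in\Omega\times\Omega:\ a\le|x-y|\le b\}\big|\le C\,E(\Omega)^{5/6}\big(E(\Omega)-f^*|\Omega|\big)^{1/6}.
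\]
\end{theorem}

This estimate takes the place of the cutting argument.

\begin{theorem}[Minimizers: nonexistence for large mass]\label{thm-non}
There is $m_1<\infty$ such that $e(m)$ is not attained for any $m>m_1$.
\end{theorem}

Finally, we describe the low density phase. No relation between the density and the size of the torus is
assumed, except that the total mass diverges.

\begin{theorem}[Minimizers: droplet structure]\label{thm-torus}
Let $\Omega_j\subset\T_{L_j}$ minimize $E_{L_j}$ at mass $m_j$, where $m_j\to\infty$ and $m_j/L_j^5\to0$. Then
$E_{L_j}(\Omega_j)/m_j\to f^*$. Moreover, there are finite sets $X_j\subset\T_{L_j}$ such that the least distance
between two points of $X_j$ tends to infinity and
\[
 \Big|\Omega_j\,\triangle\bigcup_{x\in X_j}B_{R^*}(x)\Big|=o(m_j).
\]
\end{theorem}

In particular, filaments and networks carry a vanishing fraction of the mass.

\section{The problem in the whole space}\label{sec-whole}

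\subsection{A relaxed problem}

We first enlarge the class of competitors, in order to obtain optimizers with an explicit upper bound on the
potential. A \emph{pair} $(U,u)$ consists of a set $U$ of finite mass and perimeter and a charge density
$0\le u\le\chi_U$. Fix an even function $0\le k\in C_c^\infty(\{|x|>2\})$. For $\eta\ge0$ put
\begin{gather*}
 \EE:=P(U)+\gamma_0D(u),\qquad W:=\int_U(1-u)\,dx,\qquad Q:=\int_U k*\chi_U\,dx,\\
 M_\eta:=\int u\,dx-\beta W+\eta Q,\qquad\beta:=0.17,\qquad f_\eta:=\inf_{M_\eta>0}\frac{\EE}{M_\eta}.
\end{gather*}
Thus the charge may be switched off in a part of $U$, at the price of a loss of mass. The term $\eta Q$ will
yield stability. Constants may depend on $k$, and $\eta$ is always small.

If $\phi$ is a fixed mollifier, then $\|\chi_U-\chi_U*\phi\|_1+\|\nabla(\chi_U*\phi)\|_2^2\le CP(U)$. Hence
$\int u=\int u\chi_U\le C\sqrt{D(u)P(U)}+CP(U)$. Also, $M_\eta>0$ implies $|U|\le C\int u$. Therefore
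\begin{equation}\label{coerc}
 M_\eta+Q+|U|\le C\EE\quad\text{whenever }M_\eta>0 .
\end{equation}
In particular $f_0>0$ and $f_0-C\eta\le f_\eta\le f_0\le\frac{15}2$.

\begin{lemma}[Almost optimal equilibria]\label{lem-eq}
For small $\eta\ge0$ and $\eps>0$ there are a pair $(U,u)$ and $\lambda>0$ such that $U$ is bounded, open and of
class $C^3$, and the potential $v=\Gamma*u$ satisfies
\begin{gather}
 \gamma_0v\le(1+\beta)\lambda\ \text{ in }\R^5,\qquad
 H+\gamma_0v=\lambda(1+2\eta\,k*\chi_U)\ \text{ on }\partial U,\label{EL}\\
 |\gamma_0D(u)-\tfrac12P(U)|+|\lambda M_0-\tfrac32P(U)|\le C(\eps+\eta)P(U).\label{virial}
\end{gather}
Moreover, $\lambda=(1-\eps)\EE/M_\eta\to f_\eta$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $I_\eps$ be the infimum of $\EE/M_\eta^{1-\eps}$ over pairs with $M_\eta>0$. Along a minimizing sequence
$(U_j,u_j)$, \eqref{coerc} bounds $M_\eta$, $\EE$ and $|U_j|$ from above. The isoperimetric bound
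$\EE\ge cM_\eta^{4/5}$ gives $M_\eta\ge c$, uniformly in $\eps$. By the compactness lemma of \cite{fl}, after
translations and along a subsequence, $U_j\to U$ locally in measure with $|U|>0$. We may also assume
$u_j\rightharpoonup u$. Choose $R_j\to\infty$ so slowly that $U_j\cap B_{2R_j}\to U$ in measure, and such that
$\HH^4(U_j\cap\partial B_{R_j})\to0$. Split the pair along $\partial B_{R_j}$. Let $M'=M_\eta(U,u)$, and let $M''$ be the
limit of $M_\eta$ on the outer parts. By lower semicontinuity and positivity of $\Gamma$,
\[
 \EE(U,u)+I_\eps(M'')_+^{1-\eps}\le I_\eps(M'+M'')^{1-\eps}\le I_\eps(M')_+^{1-\eps}+I_\eps(M'')_+^{1-\eps}.
\]
So $M'>0$ and $(U,u)$ is a minimizer. Define $\lambda=(1-\eps)\EE/M_\eta$. Since
$f_\eta\le\EE/M_\eta=I_\eps M_\eta^{-\eps}$ and $\limsup I_\eps\le f_\eta$, we have $\lambda\to f_\eta$.

Comparison with $(U',u\chi_{U'})$ gives $P(U)\le P(U')+C_\eps|U\triangle U'|$ when $|U\triangle U'|$ is small. By the density
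estimates and the regularity theory for such sets \cite{maggi}, $U$ is bounded and of class $C^{1,\alpha}$ for some
$\alpha>0$. Varying $u$, we find that $\gamma_0v\le(1+\beta)\lambda$ a.e.\ on $\{u>0\}$, and hence everywhere by the maximum
principle. We also find that equality holds a.e.\ on $U\cap\{u<1\}$. Next, transporting the pair by the flow of a
vector field $X$ gives
\[
 \int_{\partial U}\Div_{\partial U}X+\int u\Div\big((\gamma_0v-(1+\beta)\lambda)X\big)\,dx
 +\lambda\int_U\Div\big((\beta-2\eta\,k*\chi_U)X\big)\,dx=0 .
\]
In the second integral the divergence vanishes a.e.\ on $U\cap\{u<1\}$, so $u$ may be replaced by $\chi_U$. This
proves \eqref{EL}, and Schauder estimates give the regularity. Finally, dilation gives
$4P+7\gamma_0D=5(1-\eps)\EE+O(\eta\EE)$, which implies \eqref{virial}.
\end{proof}

\subsection{An inequality on the cut locus}

Let $U$ be bounded, open and of class $C^3$. Let $\Sigma=\partial U$ and $d=\operatorname{dist}(\cdot,\Sigma)$. For $x\in\Sigma$ let
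$c(x)$ be the largest $t$ with $d(x-t\nu(x))=t$, and set
\[
 J(t):=\prod_{i=1}^4(1-t\kappa_i),\qquad J_i(t):=\prod_{j\ne i}(1-t\kappa_j).
\]
We recall that $\inf c>0$, that $c\kappa_1\le1$, and that
\begin{equation}\label{rays}
 \int_U\varphi\,dz=\int_\Sigma\int_0^{c}\varphi(x-t\nu)J(t)\,dt .
\end{equation}
We call $x$ \emph{focal} if $c\kappa_1=1$. Given a function $F\ge0$, define
\begin{equation}\label{K}
 \KK(\kappa,t):=-F(t)J'(t)-\big(F'(t)J(t)+2F(t)\kappa_1J_1(t)\big)_+ .
\end{equation}

\begin{proposition}[Cut locus inequality]\label{prp-cut}
Let $F\ge0$ be continuous and piecewise $C^1$, and let $F'$ denote its left derivative. Then
$\int_\Sigma\KK(\kappa,c)\le0$.
\end{proposition}

For $F=1$ and a convex umbilic point, $\KK=2\kappa_1(1-c\kappa_1)^3$. This is positive unless the segment reaches the
center of curvature.

\begin{proof}
By approximation we may take $F\in C^1$. Since $\inf c>0$, we may also assume that $F$ vanishes near $0$.

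\emph{Step 1: Structure of the cut locus.} Let $N$ be the set of points of $U$ which have at least three nearest
points in $\Sigma$, or are of the form $x-c\nu$ with $x$ focal. Then $U\setminus N$ is open. Near each of its points, either
$d$ is $C^3$, or $d=\min(d_+,d_-)$, where $d_\pm$ are the $C^3$ distance functions to two pieces of $\Sigma$. The points of the
second kind form a hypersurface $\MM$.

We claim that $\HH^4(N)=0$. The function $d$ is semiconcave in $U$. At a point with three nearest points its
superdifferential has dimension at least two, and such points form a countably $\HH^3$-rectifiable set \cite{aac}.
Now let $x$ be a focal point at which the Lipschitz function $\kappa_1$ is differentiable. Follow the geodesic of $\Sigma$
through $x$ in a principal direction $e$ for $\kappa_1$. The squared distance to $x-c\nu$ has a minimum at $x$ with zero
second derivative, so its third derivative vanishes too. Thus the normal curvature of the geodesic is stationary
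at $x$. It touches $\kappa_1$ from below, so $\partial_e\kappa_1=0$. Hence the differential of the locally Lipschitz map
$x\mapsto x-\nu/\kappa_1$ annihilates $e$, and the area formula proves the claim.

By \eqref{rays}, the singular part of $-\Delta d$ is the image of the measure $J(c)\HH^4|_\Sigma$ under $x\mapsto x-c\nu$. Where
$J(c)>0$ the map $(x,t)\mapsto x-t\nu$ is a local diffeomorphism, so the nonfocal $x$ with $x-c\nu\in N$ form a null
set. Therefore $|\Delta d|(N)=0$, and by semiconcavity $|D^2d|(N)=0$.

\emph{Step 2: The Hessian measure.} Let $Z:=\Div(\nabla d\otimes\nabla d)$. This is a vector measure with $|Z|\le C|D^2d|$,
so $|Z|(N)=0$. For smooth $\varphi$,
\[
 \Div\Div(\nabla\varphi\otimes\nabla\varphi)-\Delta|\nabla\varphi|^2=(\Delta\varphi)^2-|D^2\varphi|^2 .
\]
If $D^2\varphi\le aI$, the right-hand side is at least $8a\Delta\varphi-20a^2$. Apply this to mollifications of $d$ and use
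$|\nabla d|=1$. We obtain $\Div Z\ge8a\Delta d-20a^2$. So $\Div Z$ is a Radon measure, and its restriction to $N$ is
nonnegative.

On $\MM$ put $s=\frac12|\nabla d_+-\nabla d_-|$, $\bar d=\frac12(d_++d_-)$ and $H_\pm=-\Delta d_\pm$. The vector $\nabla\bar d$ is tangent
to $\MM$, and $|\nabla\bar d|^2=1-s^2$. Computing the jumps across $\MM$, we find in $U\setminus N$
\begin{align*}
 Z&=\Delta d\,\nabla d\,dz-2s\nabla\bar d\;\HH^4|_\MM,\\
 \Div Z&=(J''/J)\,dz+\big[s(H_++H_-)-2\Div_\MM(s\nabla\bar d)\big]\HH^4|_\MM ,
\end{align*}
where $\Delta d=J'/J$ is the pointwise Laplacian. We test $\Div Z$ with mollifications of $F(d)$. Their gradients are
bounded, and converge to $F'\nabla d$ off $\MM\cup N$ and to $F'\nabla\bar d$ on $\MM$. Dropping the contribution of $N$ and
using \eqref{rays}, we get
\begin{equation}\label{tested}
 \int_\Sigma F(c)J'(c)+\int_\MM Fs(H_++H_-)-2\int_\MM\Div_\MM(Fs\nabla\bar d)\le0 .
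\end{equation}

\emph{Step 3: Conclusion.} From either side of $\MM$, the normal segments carry the measure $s\HH^4|_\MM$ to
$J(c)\HH^4|_\Sigma$, and $H_\pm=-J'(c)/J(c)$. So the first two terms of \eqref{tested} cancel, except for the integral of
$FJ'$ over the focal points. At those points $FJ'=-F\kappa_1J_1=\KK$.

For the last term, let $\mathbf n$ be the unit normal of $\MM$. Let $k_\pm=-D^2d_\pm(e_\pm,e_\pm)$, where $e_\pm$ is a unit vector
orthogonal to $\nabla d_\pm$ in a plane containing $\nabla d_+$ and $\nabla d_-$. Since $D^2d_\pm\nabla d_\pm=0$, we have
$D^2d_\pm(\mathbf n,\mathbf n)=-(1-s^2)k_\pm$ and $D^2d_\pm(\nabla\bar d,\nabla\bar d)=-s^2(1-s^2)k_\pm$. Therefore
\[
 -2\Div_\MM(Fs\nabla\bar d)=s\sum_\pm\big[FH_\pm-(1-s^2)(F'+2Fk_\pm)\big].
\]
As $k_\pm\le\kappa_1/(1-c\kappa_1)$ at the corresponding point of $\Sigma$, the last term of \eqref{tested} is at least the
integral of $\KK$ over the nonfocal points.
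\end{proof}

\subsection{Reduction to normal segments}

From now on we use
\[
 F(t):=\begin{cases}\frac4{27}t,&t\le\frac13,\\[2pt] \frac13t(1-t)_+^2,&t\ge\frac13,\end{cases}
 \qquad r_t:=(1-t)_+,\qquad\omega(t):=\tfrac92-18r_t^2 .
\]
The weight $\omega$ changes sign at $t=\frac12$. For $\kappa\in\R^4$ let $h:=\frac14\sum\kappa_i$ and $\xi:=h-1$. For
$0<\ell\le1$ define
\begin{gather}
 \CC(\kappa):=3\int_0^\infty\frac{\prod_i(1+t\kappa_i)_+}{(1+t)^8}\,dt,\qquad
 \BB(\kappa,\ell):=\chi_{\{h<0\}}\Big[\int_0^\ell\big(3r_t^3-\tfrac34r_t^4\big)J\,dt-\tfrac87\big(h+\tfrac13\big)\Big],\notag\\
 \LL(\kappa,\ell):=\frac{87}{35}+\frac{64}{49}\xi^2-\frac{1280}{4459}\xi^4-\frac{57}{70}\CC(\kappa)
 +\int_0^\ell\omega J\,dt+\KK(\kappa,\ell)+\BB(\kappa,\ell).\label{L}
\end{gather}
The following inequality is proved in Sec.~\ref{sec-ray}. Both sides vanish for the unit ball.

\begin{proposition}[Inequality on one segment]\label{prp-ray}
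There is $c_0>0$ such that $\LL(\kappa,\ell)\ge c_0(1-\ell)^5$ whenever $-\frac13\le h\le1.88$, $0<\ell\le1$ and
$\ell\kappa_1\le1$.
\end{proposition}

We apply it with $\ell=\min(c,1)$, in combination with the next estimate.

\begin{proposition}[Integrated estimate]\label{prp-int}
Let $(U,u)$ be a pair with $U$ bounded and of class $C^3$. Let $v=\Gamma*u$ and $\gamma=g\gamma_0$ with $g\ge1$. Assume
that $\gamma v\le8.8$ in $\R^5$, and that $|H+\gamma v-\frac{15}2|\le\vartheta\le0.02$ on $\Sigma$. Then $-\frac13\le h\le1.88$ on $\Sigma$,
and
\begin{equation}\label{int}
 \int_\Sigma\LL+0.09\,W\le\Big(\frac{139}{35}+C\vartheta\Big)P(U)-\frac{21}2M_0
 +g\Big(\frac{20}7\gamma D(u)-\frac{33}2M_0\Big).
\end{equation}
\end{proposition}

\begin{proof}
The bounds on $h$ are immediate. Put $w=\frac27\gamma v$. Then
\[
 -\Delta w=15gu,\qquad\tfrac13\int|\nabla w|^2dz=\tfrac{20}7g\gamma D(u),\qquad
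 |w-(1-\tfrac87\xi)|\le\vartheta\ \text{ on }\Sigma .
\]

\emph{Step 1: The exterior.} Let $\psi$ be harmonic outside $\overline U$, equal to $1$ on $\overline U$ and vanishing at
infinity. Put $\sigma=\frac13|\nabla\psi|$ on $\Sigma$, evaluated from the outside. Thus $\sigma=0$ on the walls of cavities. We have
\begin{equation}\label{ext}
\begin{aligned}
 \int_\Sigma w\sigma&=5g\int u\,dz,&\qquad \int_\Sigma w^2\sigma&\le\frac13\int_{\R^5\setminus U}|\nabla w|^2dz,\\
 \int_\Sigma\sigma&\le\int_\Sigma\CC,&\int_\Sigma\sigma^2&\le\int_\Sigma h\sigma .
\end{aligned}
\end{equation}
The first relation is Green's formula, as in \cite{cg}. The second follows by integrating
$|\nabla w|^2\ge\nabla\psi\cdot\nabla(w^2/\psi)$. The third is the Dirichlet principle with the competitor $(1+d)^{-3}$. The
fourth is the inequality of \cite{am}, whose proof we recall. In the unbounded component of
$\R^5\setminus\overline U$, the function $q=|\nabla\psi|\psi^{-1/3}$ satisfies
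\[
 \Delta q\ge q\,\Big|\mathrm{II}-\frac{|\nabla\psi|}{3\psi}I\Big|^2
\]
where $q>0$, by Bochner's formula. Here $\mathrm{II}$ is the shape operator of the level set of $\psi$. So $q$ is
subharmonic. It decays like $|z|^{-3}$, and Green's formula gives
$0\le\int\psi\Delta q=12\int_\Sigma\sigma(h-\sigma)$.

\emph{Step 2: The interior.} Let $\varphi=\frac32(1-r_d^2)$, which vanishes on $\Sigma$. Then
\begin{align*}
 \frac13\int_U|\nabla w|^2dz&=\int_U\big(15gu(1-r_d^2)-3r_d^2\big)dz+\frac13\int_U|\nabla(w-\varphi)|^2dz\\
 &\ge\int_U(15-18r_d^2)\,dz-15W+\frac13\int_U|\nabla(w-\varphi)|^2dz .
\end{align*}
The last term is at least $\int_\Sigma\BB$. Indeed, along a normal segment we have
$\frac13(w'-3r_t)^2\ge3r_t^3-\frac34r_t^4-r_t^2w'$. Moreover $J'/J\le-4h/(1-th)\le\frac43$, so $r_t^2J$ is nonincreasing.
An integration by parts then gives
\[
 \int_0^\ell r_t^2Jw'\,dt\le\max w-w(x)\le\tfrac27(1.3+\vartheta+4h)\le\tfrac87\big(h+\tfrac13\big).
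\]

\emph{Step 3: Summation.} Add Step 2 to the second relation in \eqref{ext}. Subtract $\frac{33}{10}$ times the first
relation, and subtract $\frac{21}2|U|=\frac{21}2(\int u+W)$. Using \eqref{rays}, and $\omega>0$ for $t\ge1$, we obtain
\begin{equation}\label{sum}
 \int_\Sigma\Big[\Big(w^2-\frac{33}{10}w\Big)\sigma+\int_0^\ell\omega J\,dt+\BB\Big]
 \le g\Big(\frac{20}7\gamma D-\frac{33}2\int u\Big)-\frac{21}2\int u+\frac92W .
\end{equation}
By \eqref{ext} and Proposition~\ref{prp-cut}, we may add
$\frac{52}{35}(\sigma^2-h\sigma)+\frac{57}{70}(\sigma-\CC)+\KK$ to the integrand. The terms containing $\sigma$ are then
\[
 \frac{52}{35}\sigma^2-\Big(\frac{104}{35}-\frac{64}{49}\xi^2+O(\vartheta)\Big)\sigma
 \ge-\frac{52}{35}+\frac{64}{49}\xi^2-\frac{1280}{4459}\xi^4-C\vartheta .
\]
It remains to add $\frac{139}{35}P(U)$ to both sides and to use $\int u=M_0+\beta W$ and $27\beta-\frac92=0.09$.
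\end{proof}

\section{Proof of Proposition \ref{prp-ray}}\label{sec-ray}

By approximation we may assume $\ell\kappa_1<1$. Throughout this section
\[
 \rho_t:=1-th,\quad\rho:=\rho_\ell,\quad r:=1-\ell,\quad t_0:=\min(\ell,\tfrac12),\quad b_i:=\kappa_i-h,\quad b:=b_1\ge0 .
\]
The functions $F$ and $F'$ are evaluated at $\ell$, and $f:=F/\ell$.

\subsection{Deviation from an umbilic point}

Define $N(t)$ by $J(t)=\rho_t^4-t^2\rho_t^2N(t)$. Let
\[
 \CC_0(h):=3\int_0^\infty\frac{(1+th)^4}{(1+t)^8}\,dt=1+\xi+\tfrac35\xi^2+\tfrac15\xi^3+\tfrac1{35}\xi^4 .
\]
The inequality of arithmetic and geometric means gives $\CC\le\CC_0$.

\begin{lemma}\label{lem-dev}
We have $N\ge\frac23b^2$ on $[0,\ell]$. There is $\delta\in[b,1/t_0-h]$ such that $N\ge\frac23\delta^2$ on $[0,t_0]$,
$N\le\delta^2$ on $[t_0,\ell]$, and, if $h\ge0$,
\begin{equation}\label{capgain}
 \CC_0(h)-\CC(\kappa)\ge\frac{\delta^2}{945}\Big(18+33h+26h^2-\frac{6+8h}{t_0}\Big).
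\end{equation}
\end{lemma}

\begin{proof}
The variable $\tau=t/\rho_t$ increases with $t$, and $\tau b\le1$. Write $b_i=-b/3+c_i$ for $i\ge2$, and put
$q_2=\frac12\sum c_i^2$ and $q_3=c_2c_3c_4$. Expanding $1-\tau^2N=\prod(1-\tau b_i)$ gives
\[
 N=b^2\big(\tfrac23+\tfrac8{27}\tau b+\tfrac1{27}\tau^2b^2\big)+N_1,\qquad
 N_1=(1-\tau b)\big(q_2+\tau(\tfrac13bq_2+q_3)\big).
\]
Here $N_1\ge0$, by the inequality of the means applied to the last three factors. If $q_3>0$, then exactly one $c_i$
is positive, and $q_3\le\frac13c_2q_2\le\frac49bq_2$. So $\frac13bq_2+q_3\le bq_2$ in all cases, and $N_1$ is nonincreasing. Put
$\tau_0=t_0/\rho_{t_0}$ and $\delta^2=\min\{b^2+\frac32N_1(t_0),\tau_0^{-2}\}$. Since $N\le\tau^{-2}$, the assertions on $N$ follow.
In particular $\sum b_i^2=2N(0)\ge\frac43\delta^2$.

Next we claim that if $\sum_{i=1}^4y_i=0$ and $\sum y_i^2\ge\frac43Y^2$ with $Y>0$, then
\begin{equation}\label{herm}
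 \prod(1+y_i)_+\le1-\tfrac23Y^2+\tfrac8{27}Y^3 .
\end{equation}
We may assume that $Y<\frac94$ and that all $y_i>-1$. It suffices to bound the product by $(1+Y)(1-Y/3)^3$. If some
$y_i\ge Y$, this follows from the inequality of the means. Otherwise let $p$ be the concave quadratic polynomial which
is tangent to $\log(1+y)$ at $-Y/3$ and agrees with it at $Y$. It majorizes $\log(1+y)$ for $y\le Y$, and
$\sum p(y_i)\le p(Y)+3p(-Y/3)$. This proves \eqref{herm}.

Apply \eqref{herm} with $y_i=tb_i/(1+th)$ and $Y=t\delta/(1+th)$, and integrate. We get
\[
 \CC_0-\CC\ge\tfrac1{105}(2+3h+2h^2)\delta^2-\tfrac2{945}(3+4h)\delta^3 ,
\]
and $\delta\le1/t_0-h$ gives \eqref{capgain}.
\end{proof}

\begin{lemma}\label{lem-K}
Let $\mu:=\min\{4Fh/\rho,\ 2Fh/\rho-F'\}$. Then
\begin{equation}\label{K1}
 \KK\ge\mu J(\ell)-\tfrac{64}{27}F\rho^2b .
\end{equation}
If $\mu\rho\ge-qf$ with $0\le q\le\frac43$, then
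\begin{equation}\label{K2}
 \KK\ge-\big(\tfrac{64}{27}+\tfrac q3\big)f\rho^3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\ell b/\rho\in[0,1]$. We have $\ell\kappa_iJ_i=J_i-J$. By the inequalities of the means,
\[
 \sum_iJ_i\ge\frac{4J}\rho,\qquad\sum_{i\ge2}J_i\ge\frac{3J}{\rho(1+y/3)},\qquad J_1\le\rho^3(1+y/3)^3 .
\]
The first of these gives $-FJ'\ge4FhJ/\rho$. Since $J=\rho(1-y)J_1$, the other two give
\[
 \sum_{i\ge2}J_i-J_1-\frac{2J}\rho\ge-2y\,\frac{1-y/3}{1+y/3}\,J_1\ge-\frac{64}{27}\rho^3y .
\]
Hence $-FJ'-2F\kappa_1J_1\ge2FhJ/\rho-\frac{64}{27}F\rho^2b$, and \eqref{K1} follows. For \eqref{K2}, use
$J\le\rho^4(1-\frac23y^2)$ and note that $q(1-\frac23y^2)+\frac{64}{27}y$ increases on $[0,1]$.
\end{proof}

\subsection{The umbilic terms}

Direct integration gives
\begin{align*}
 I_0(h)&:=\int_0^{1/2}|\omega|\rho_t^4\,dt=3-\tfrac{15}8h+\tfrac{27}{40}h^2-\tfrac{21}{160}h^3+\tfrac3{280}h^4,\\
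 R_0(r)&:=\int_\ell^1\omega r_t^4\,dt=r^5\big(\tfrac9{10}-\tfrac{18}7r^2\big),\\
 R_1(r)&:=4\int_\ell^1\omega\,t\,r_t^3\,dt=r^4\big(\tfrac92-\tfrac{18}5r-12r^2+\tfrac{72}7r^3\big).
\end{align*}
The constants in \eqref{L} were chosen so that
\begin{equation}\label{S}
 S:=\tfrac{87}{35}+\tfrac{64}{49}\xi^2-\tfrac{1280}{4459}\xi^4-\tfrac{57}{70}\CC_0-I_0
 =-R_0(\tfrac12)+R_1(\tfrac12)\xi+A(\xi)\xi^2 .
\end{equation}
Here $R_0(\frac12)=\frac9{1120}$, $R_1(\frac12)=\frac{69}{1120}$, and
\[
 A(\xi)=\big(\tfrac{64}{49}-\tfrac{171}{350}-\tfrac{387}{1120}\big)-\big(\tfrac{57}{350}-\tfrac{99}{1120}\big)\xi
 -\big(\tfrac{1280}{4459}+\tfrac{57}{2450}+\tfrac3{280}\big)\xi^2 .
\]
The three brackets are $0.4720\ldots$, $0.0744\ldots$ and $0.3210\ldots$. By concavity,
\begin{equation}\label{A}
 A\ge0.47-0.25|\xi|\ \text{ on }[-1,0],\qquad A\ge0.15\ \text{ on }[-1,0.88].
\end{equation}
For $\ell\le\frac12$ put
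\[
 T(\ell):=S+\int_\ell^{1/2}|\omega|\rho_t^4\,dt,\qquad I_2(\ell):=\int_0^\ell|\omega|\,t^2\rho_t^2\,dt .
\]
For $t\le\frac12$ we have $\rho_t^4\ge r_t^4-4\xi tr_t^3+3\xi^2t^2r_t^2$. So \eqref{S} yields
\begin{equation}\label{T}
 T(\ell)\ge-R_0(r)+R_1(r)\xi+\Big(A+3\int_\ell^{1/2}|\omega|\,t^2r_t^2\,dt\Big)\xi^2 .
\end{equation}
We now distinguish three cases. In the first two, $\LL$ is bounded below by a positive constant.

\subsection{Negative mean curvature}

Let $-\frac13\le h<0$. Then $\mu\rho\ge-\frac43f$ and $f\le r^2/3$. Using \eqref{K2} and $\ell r^2\le\frac4{27}$, we get
\[
 \KK\ge-0.94\,r^2\rho^3\ge-0.94\,r^2-0.58|h| .
\]
Next, $3r_t^3-\frac34r_t^4+\frac16\omega=\frac34t^2(2-t^2)\ge0$. Since $J\le\rho_t^4$, $\rho_t\ge1$ and
$\int_{t_0}^{1/2}|\omega|\,dt\ge9(r-\frac12)_+^2$, it follows that
\[
 \int_0^\ell\big(\omega+3r_t^3-\tfrac34r_t^4\big)J\,dt\ge-\tfrac56I_0+\tfrac{15}2\big(r-\tfrac12\big)_+^2 .
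\]
We have $0.94r^2-\frac{15}2(r-\frac12)_+^2\le0.269$. Finally, expanding in powers of $h$,
\[
 S+\tfrac16I_0-\tfrac87\big(h+\tfrac13\big)\ge0.274+1.27|h|-1.12h^2-1.19|h|^3-0.32h^4\ge0.274+0.75|h| .
\]
Adding these estimates gives $\LL\ge0.005$.

\subsection{Short segments}

Let $h\ge0$ and $\ell\le\frac13$. Then $f=F'=\frac4{27}$ and $\mu\rho=f(3\ell h-1)$. By Lemma~\ref{lem-dev},
\begin{equation}\label{short}
 \LL\ge T(\ell)+\tfrac23I_2(\ell)b^2+\KK .
\end{equation}

\emph{The range $\ell\le\frac15$.} By \eqref{K2} with $q=1$, $\LL\ge T(\ell)-0.401\rho^3$. This function decreases in $\ell$,
because $|\omega|\rho^2\ge2.7>1.203h$. At $\ell=\frac15$ we have $-R_0=0.24435\ldots$, $R_1=-0.32510\ldots$, and the integral in
\eqref{T} exceeds $0.0408$. Also $\rho^3\le0.512(1-\frac34\xi+0.204\xi^2)$. Thus \eqref{A} and \eqref{T} give
\[
 \LL\ge0.039-0.172|\xi|+0.23\xi^2\ge0.006 .
\]

\emph{The range $\frac15\le\ell\le\frac13$.} The mean of $t$ with respect to $|\omega|t^2dt$ on $[0,\ell]$ is at most
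$\frac34\ell$. By Jensen's inequality,
\[
 \tfrac23I_2(\ell)\ge\ell^3\big(3-6\ell+\tfrac{12}5\ell^2\big)\big(1-\tfrac34\ell h\big)^2
 \ge0.379\,\ell^2\big(1-\tfrac34\ell h\big)^2 .
\]
Insert \eqref{K1} in \eqref{short} and minimize over $b$. Since $(128/729)^2<0.379\cdot0.0814$, we obtain
\begin{equation}\label{mid}
 \LL\ge T(\ell)-f(1-3\ell h)_+\rho^3-0.0814\,\rho^4\big(1-\tfrac34\ell h\big)^{-2}.
\end{equation}
If $h\ge\frac43$, then $\rho\le\frac{11}{15}$, and the two subtracted terms total at most
$\frac15f\rho^3+0.0814\rho^2<0.056$. On the other hand $T\ge S\ge0.058$, because the log-concave function $\xi^2A(\xi)$
is at least $0.0457$ at both ends of $[\frac13,0.88]$.

If $h\le\frac43$, replace $1-\frac34\ell h$ by the smaller number $1-h/4$ in \eqref{mid}. The derivative of the resulting
expression with respect to $\ell$ is at most
\[
 \rho^3\big(-3.5\rho+0.98+1.19\,\chi_{\{3\ell h<1\}}\big).
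\]
This is negative, since $\rho\ge\frac59$ always and $\rho\ge\frac23$ when $3\ell h<1$. So we may take $\ell=\frac13$. There
$-R_0=0.03198\ldots$, $R_1=-0.03668\ldots$, and
\[
 f\xi_-\rho^3\le0.0439\,\xi_-+0.105\,\xi^2,\qquad
 \frac{\rho^4}{(1-h/4)^2}=\frac{256}{729}\,\frac{(1-\xi/2)^4}{(1-\xi/3)^2}
 \le\frac{256}{729}\big(1-\tfrac43\xi+\tfrac35\xi^2\big).
\]
By \eqref{T}, $\LL\ge0.0033-0.046\,\xi_-+(A-0.123)\xi^2$. By \eqref{A}, this is at least $0.0033$ if $\xi\ge0$ or
$\xi\le-\frac12$. For $-\frac12\le\xi\le0$ it is at least $0.0033-0.046|\xi|+0.22\xi^2\ge0.0008$.

\subsection{Long segments}

Let $h\ge0$ and $\ell>\frac13$, so that $0\le r<\frac23$.

\emph{Step 1: Linearization in $\xi$.} For $t\le\ell$ we have
\begin{equation}\label{tan}
 J\ge r_t^4-4\xi tr_t^3-\tfrac43t^2r_t^2N,\qquad J/\rho_t\ge r_t^3-3\xi tr_t^2-\tfrac98t^2r_tN .
\end{equation}
To see this, write $J=\rho_t^4(1-t^2N/\rho_t^2)$, where the second factor lies in $[0,1]$. Bound $\rho_t^4$, respectively
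$\rho_t^3$, below by the positive part of its tangent at $\xi=0$. Then use $r_t(r_t-4\xi t)\le\frac43\rho_t^2$ and
$r_t(r_t-3\xi t)\le\frac98\rho_t^2$.

By \eqref{S}, \eqref{T}, \eqref{tan} and Lemma~\ref{lem-dev},
\begin{equation}\label{long}
 \LL\ge-R_0+R_1\xi+A\xi^2+\Big(G(t_0)-\frac43\int_{t_0}^\ell\omega\,t^2r_t^2\,dt\Big)\delta^2+\KK,
\end{equation}
where
\[
 G(t):=\frac23I_2(t)+\frac{57}{70\cdot945}\Big(18+33h+26h^2-\frac{6+8h}t\Big).
\]
Put $\mu_0:=\frac13r(4-5r)$, which equals $2F/r-F'$ if $r>0$. Since $0\le-F'\le2F/r$, we have $\mu\ge\mu_0$ if $\xi\ge0$, and
$\mu\ge\mu_0rh/\rho$ if $\xi\le0$. In the first case $\rho\le r$, so $J(\ell)\ge\rho^4-\ell^2r^2\delta^2$. In the second case we
use \eqref{tan}. We obtain
\begin{equation}\label{muJ}
 \mu J(\ell)+\tfrac98\mu_0\ell^2r^2\delta^2\ge
 \begin{cases}\mu_0(r^4-4\xi\ell r^3),&\xi\ge0,\\ \mu_0\big(r^4+\xi r^3(r-3\ell)-3\ell r^3\xi^2\big),&\xi\le0.\end{cases}
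\end{equation}
For the other term in \eqref{K1} we use
\begin{equation}\label{young}
 \tfrac{64}{27}F\rho^2b=\tfrac{64}{81}\ell r^2\rho^2b\le\tfrac58\ell^2r^2\delta^2+\tfrac14r^2\rho^4 .
\end{equation}
Here $\rho^4-r^4+4\xi\ell r^3$ is at most $6\ell^2r^2\xi^2$ if $\xi\ge0$, and at most $\ell^2(1+2r+3r^2)\xi^2$ if
$-1\le\xi\le0$.

\emph{Step 2: The coefficient of $\delta^2$ is nonnegative.} We must show that
\begin{equation}\label{alpha}
 G(t_0)\ge\frac43\int_{t_0}^\ell\omega\,t^2r_t^2\,dt+\Big(\frac58+\frac98\mu_0\Big)\ell^2r^2 .
\end{equation}
Evaluating the integrals gives
\begin{align*}
 G(\tfrac13)&\ge0.0469-0.0138h+0.0251h^2\ge0.045,\\
 G(\tfrac12)&\ge0.0801-0.0292h+0.0295h^2\ge0.072 .
\end{align*}
The function $G$ is concave on $[\frac13,\frac12]$, because $|\omega|t^2$ and $\rho_t^2$ are nonincreasing there. So for $\ell\le\frac12$
we have $G(\ell)\ge0.135\ell$. In this range $\mu_0\le\frac14$, and the right-hand side of \eqref{alpha} is at most
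$\frac{29}{32}\cdot\frac4{27}\ell<0.135\ell$. For $\ell\ge\frac12$ put $p=\ell r$. We have $\omega\le9(2t-1)$ on $[\frac12,1]$ and
$\mu_0\le\frac4{15}$. Hence the right-hand side is at most $\frac1{16}-4p^3+\frac{37}{40}p^2<0.07$. This proves \eqref{alpha}.

\emph{Step 3: The remaining quadratic polynomial.} From \eqref{K1} and \eqref{long}--\eqref{alpha},
\begin{equation}\label{quad}
 \LL\ge a(r)r^5+a^\pm(r)r^4\xi+\big(A-C^\pm(r)\big)\xi^2\qquad\text{for }\pm\xi\ge0,
\end{equation}
where
\begin{align*}
 a&=\tfrac{13}{30}-\tfrac{23}{12}r+\tfrac{18}7r^2\ge0.076,\\
 a^+&=-\tfrac56+\tfrac{47}5r-\tfrac{59}3r^2+\tfrac{72}7r^3,&C^+&=\tfrac32\ell^2r^4\le0.033,\\
 a^-&=\tfrac12+\tfrac{116}{15}r-\tfrac{59}3r^2+\tfrac{72}7r^3,&
 C^-&=\ell r^4(4-5r)+\tfrac14\ell^2r^2(1+2r+3r^2)\le0.11 .
\end{align*}
The bounds on $C^\pm$ follow from $\ell r\le\frac14$, $\ell r^2\le\frac4{27}$, $\ell^2r^3\le0.035$ and $r^2(4-5r)\le0.38$. On
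$[0,\frac23]$ we have
\[
 a^+\ge-\tfrac56\ell,\qquad a^-\le\tfrac52-\tfrac{17}5r .
\]
In the first inequality the difference is $r$ times a decreasing quadratic which is positive at $\frac23$. In the
second it is a cubic whose minimum on $[0,\frac23]$, attained at $r=0.424\ldots$, exceeds $0.03$.

If $\xi\ge0$, then $A-C^+\ge0.117$. Minimizing \eqref{quad} over $\xi$ gives
\[
 \LL\ge r^5\Big(0.076-\frac{25}{36}\cdot\frac{0.035}{4\cdot0.117}\Big)\ge0.02\,r^5 .
\]
If $-\frac14\le\xi\le0$, then $A-C^-\ge0.297$. Since $r^3(\frac52-\frac{17}5r)^2\le0.086$,
\[
 \LL\ge r^5\Big(0.076-\frac{0.086}{4\cdot0.297}\Big)\ge0.003\,r^5 .
\]
If $-1\le\xi\le-\frac14$, then
\[
 (A-C^-)|\xi|\ge(0.36-0.25|\xi|)|\xi|\ge0.07>r^4\big(\tfrac52-\tfrac{17}5r\big),
\]
so that $\LL\ge0.076\,r^5$. This completes the proof of Proposition~\ref{prp-ray}. \qed

\section{Proof of Theorems \ref{thm-ball} and \ref{thm-stab}}\label{sec-proof1}

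\emph{Step 1: The sharp bound $f_0=\frac{15}2$.} Suppose that $f_0<\frac{15}2$. Take the pair of Lemma~\ref{lem-eq} with
$\eta=0$, and dilate it by the factor $s=2\lambda/15$, which is less than $1$ for small $\eps$. With $g=s^{-3}$ and
$\gamma=g\gamma_0$, the dilated pair satisfies $H+\gamma v=\frac{15}2$ and $\gamma v\le\frac{15}2(1+\beta)<8.8$. By \eqref{virial} it
also satisfies $\gamma D/P\to\frac12$ and $M_0/P\to\frac15$ as $\eps\to0$. Divide \eqref{int} by $P$ and use $\LL\ge0$. In the
limit,
\[
 0\le\frac{139}{35}-\frac{21}{10}+g\Big(\frac{10}7-\frac{33}{10}\Big)=\frac{131}{70}(1-g),
 \qquad g=\Big(\frac{15}{2f_0}\Big)^3>1 .
\]
This is a contradiction. Taking $u=\chi_\Omega$, we conclude that $\EE(\Omega)\ge\frac{15}2|\Omega|$ for all sets. Optimizing
over dilations gives \eqref{product}.

\emph{Step 2: Stability.} Let $\eta>0$ be small, so that $f_\eta=\frac{15}2+O(\eta)$. Take the pair of Lemma~\ref{lem-eq}, with
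$\eps\le\eta$ so small that $\lambda=\frac{15}2+O(\eta)$. Proposition~\ref{prp-int} applies with $g=1$ and $\vartheta=C\eta$. By
\eqref{virial} and Proposition~\ref{prp-ray},
\begin{equation}\label{small}
 \int_\Sigma(1-\ell)^5+W\le C\eta P .
\end{equation}
We claim that pairs of points at distance at most $2$ account for almost all of the Coulomb energy. For $0<t<\ell$,
the point $x-t\nu$ lies in the ball $B_\ell(x-\ell\nu)\subset U$, whose diameter is at most $2$. Also $J(t)\ge(1-t/\ell)^4$. By
\eqref{rays},
\[
 \iint_{U\times U,\ |y-z|\le2}\Gamma(y-z)\,dy\,dz
 \ge\int_\Sigma\int_0^\ell\Big(\frac{\ell^2}6-\frac{(\ell-t)^2}{10}\Big)\Big(1-\frac t\ell\Big)^4dt
 =\frac1{\gamma_0}\int_\Sigma\ell^3 .
\]
On the other hand, if $\operatorname{supp}k\subset B_R$, then
\[
 \iint_{U\times U,\ |y-z|\le R}\Gamma(y-z)\,dy\,dz\le2D(u)+CW\le\Big(\frac1{\gamma_0}+C\eta\Big)P .
\]
Subtracting, and using \eqref{small} and H\"older's inequality, we get $Q\le C\eta^{1/5}P$. By Step 1,
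$M_\eta=M_0+\eta Q\le(\frac2{15}+C\eta^{6/5})\EE$. Letting $\eps\to0$ gives $1/f_\eta\le\frac2{15}+C\eta^{6/5}$. By the definition
of $f_\eta$, \emph{every} set $\Omega$ therefore satisfies
\[
 \eta\,Q(\Omega)\le\tfrac2{15}\EE(\Omega)-|\Omega|+C\eta^{6/5}\EE(\Omega)\qquad\text{for all }0<\eta\le\eta_0 .
\]
Choose $\eta=\eta_0(1-\frac{15}2|\Omega|/\EE(\Omega))^{5/6}$, or let $\eta\to0$ if this number is zero. Taking $k\ge1$ on the
annulus $\{a\le R^*|x|\le b\}$ and rescaling, we obtain Theorem~\ref{thm-stab}.

\emph{Step 3: Equality and small masses.} If $\EE(\Omega)=\frac{15}2|\Omega|$, then by Step 2 the essential diameter of $\Omega$
is at most $2$. So $|\Omega|\le|B_1|$ by the isodiametric inequality. Optimality under dilations gives $P(\Omega)=5|\Omega|$.
Hence $P(\Omega)\le5|B_1|^{1/5}|\Omega|^{4/5}$, and $\Omega$ is a unit ball by the isoperimetric theorem. By scaling, this also
settles equality in \eqref{product}.

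Finally let $|\Omega|=|B|\le m^*$, where $B$ is a ball, so that $P(B)\ge2D(B)$. If $\Omega$ is not a ball, then
$p=P(\Omega)/P(B)>1$, and \eqref{product} gives
\[
 E(\Omega)\ge pP(B)+p^{-2}D(B)>E(B)+(p-1)\big(P(B)-2D(B)\big)\ge E(B).
\]
This completes the proof of Theorem~\ref{thm-ball}. \qed

\section{Proof of Theorems \ref{thm-non} and \ref{thm-torus}}\label{sec-proof2}

\begin{proof}[Proof of Theorem \ref{thm-non}]
We use \cite[Lemmas 4.1 and 4.3]{km}, which hold for every Riesz exponent. They state that a minimizer $\Omega$ is
essentially bounded and indecomposable, and that $|\Omega\cap B_1(y)|\ge c\min(1,m)$ at every point $y$ of its essential
closure, with $c>0$ independent of $m$.

Let $m$ be large and let $\Omega$ be a minimizer. Its essential closure is connected and is not contained in a ball of
radius $2R^*+2$. So for a.e.\ $x\in\Omega$ it contains a point at distance $2R^*+2$ from $x$. The set of pairs in
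Theorem~\ref{thm-stab}, with $a=2R^*+1$ and $b=2R^*+3$, thus has measure at least $cm$. But equal, widely separated
balls show that $e(m)\le f^*m+o(m)$, so by Theorem~\ref{thm-stab} this measure is $o(m)$. Hence $m$ is bounded.
\end{proof}

For the last theorem we need the structure of almost optimal sets in the whole space.

\begin{lemma}[Almost optimal sets]\label{lem-almost}
Let $\Omega_j\subset\R^5$ have masses $m_j$, with $E(\Omega_j)/m_j\to f^*$. Then there are finite sets $X_j$, whose least
mutual distances tend to infinity, such that $|\Omega_j\triangle(X_j+B_{R^*})|=o(m_j)$.
\end{lemma}

\begin{proof}
We work with $\EE$, so that the optimal radius is $1$. Fix $\Lambda>10$ and a small $\eps>0$. Call $x\in\Omega_j$ good if
\[
 |\Omega_j\cap B_3(x)|\ge\sqrt\eps\qquad\text{and}\qquad|\Omega_j\cap B_\Lambda(x)\setminus B_3(x)|\le\eps .
\]
By the relative isoperimetric inequality in unit cubes, the first condition fails on a set of measure at most
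$C\eps^{1/10}P(\Omega_j)$. By Theorem~\ref{thm-stab}, the second fails on a set of measure $o(m_j)$.

Let $Y$ be a maximal $\Lambda$-separated set of good points. Then $\#Y\le m_j/\sqrt\eps$. For $x\in Y$ choose a radius
$s\in(3,4)$ with $\HH^4(\Omega_j\cap\partial B_s(x))\le\eps$, and put $A_x=\Omega_j\cap B_s(x)$. These sets are disjoint. They cover
$\Omega_j$ up to a set of measure $(C\eps^{1/10}+o(1))m_j$, and $\sum\EE(A_x)\le\EE(\Omega_j)+\sqrt\eps\,m_j$. Therefore
\begin{equation}\label{pieces}
 \sum_{x\in Y}\big(\EE(A_x)-\tfrac{15}2|A_x|\big)\le\big(C\eps^{1/10}+o(1)\big)m_j ,
\end{equation}
and every term is nonnegative.

By compactness in $BV$, the isoperimetric inequality and the equality case of Theorem~\ref{thm-ball}, for every
$\zeta>0$ there is $c_\zeta>0$ with the following property. If $A\subset B_4$ has positive mass and
$\EE(A)\le(\frac{15}2+c_\zeta)|A|$, then $|A\triangle B_1(z)|\le\zeta|A|$ for some $z\in B_4$. By \eqref{pieces}, the pieces which violate
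this energy bound have total mass at most $c_\zeta^{-1}(C\eps^{1/10}+o(1))m_j$. The other pieces provide
$(\Lambda-8)$-separated centers. We let $j\to\infty$, then $\eps\to0$, then $\zeta\to0$ and $\Lambda\to\infty$, and conclude by a
diagonal argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-torus}]
We drop the index $j$. For the upper bound, place $\lfloor(m/m^*)^{1/5}\rfloor^5$ equal balls of total mass $m$ on a cubic
lattice. Their radius tends to $R^*$ and the lattice spacing tends to infinity. The Green's function of the lattice
cell minus $\Gamma$ tends to zero locally uniformly. Hence $E_L(\Omega)\le(f^*+o(1))m$.

For the lower bound let $\mu=\bar u^{1/4}$. On functions of mean zero $(-\Delta)^{-1}\ge(-\Delta+\mu^2)^{-1}$, so
\[
 E_L(\Omega)\ge P(\Omega)+\frac12\int_\Omega(-\Delta+\mu^2)^{-1}\chi_\Omega\,dx-\frac{\bar u\,m}{2\mu^2}.
\]
The last term is $o(m)$. The kernel of $(-\Delta+\mu^2)^{-1}$ is the periodization of the positive function
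$(1+\mu|x|)e^{-\mu|x|}\Gamma(x)$. Since $L\ge\bar u^{-1/5}$, we can tile $\T_L$ by cubes of side $s\sim\bar u^{-1/8}$. Then
$s\to\infty$ and $\mu s\to0$. By averaging over translations of the tiling, we may assume that the faces meet $\Omega$ in an
area $O(m/s)$, and that the part of $\Omega$ within distance $\sqrt s$ of the faces has mass $O(m/\sqrt s)$.

Cut $\Omega$ along the faces and place the pieces very far apart in $\R^5$. The resulting set $\Omega'$ has mass $m$, and
\[
 f^*m\le E(\Omega')\le(1+o(1))E_L(\Omega)+o(m).
\]
This proves the convergence of the energy, and shows that Lemma~\ref{lem-almost} applies to $\Omega'$. Keep only those
balls which are centered in one of the cubes, at distance at least $\frac12\sqrt s$ from its faces. The other balls meet
$\Omega'$ in a set of measure $o(m)$, and so have total volume $o(m)$. Moving the cubes back to $\T_L$ gives the required
set of centers.
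\end{proof}

\end{document}
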